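\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assu}{Assumption}
\newtheorem{pb}{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\mathbb{E}_\xi}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gs}{\gamma^\star}
\newcommand{\gb}{\overline{\gamma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\pon}{\pi_{\mathsf{online}}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}
\title{Sampling of L\'evy-Driven Sources over a Channel with Unknown Delay Statistics: The Exact Order of the Regret}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast a sensor can learn to sample a signal for remote estimation when the delay distribution is unknown. Logarithmic regret is known for the age of information and for the scalar Wiener and Ornstein--Uhlenbeck processes, whose optimal samplers are explicit threshold rules. We allow the error after a sample to be any causal functional of a L\'evy noise, subject to growth and stability conditions. This covers Gauss--Markov sources of any dimension, jump sources and non-monotone age penalties. Let $\gs$ be the minimum average cost, and let $l(\gamma)$ be the optimal mean sampling interval when time is credited at rate $\gamma$. We show that the regret of a plug-in sampler after $K$ samples is at most of order $1+\int\min\{\sqrt K,|\gamma-\gs|^{-1}\}\dd l(\gamma)$, where the integral is over a neighborhood of $\gs$. Under a nondegeneracy condition, this is the exact local minimax order. It follows that, for every source in the class, the regret is $\mathcal{O}(\ln K)$ at almost every sampling price and is never worse than $\mathcal{O}(\sqrt K)$. For vector Gauss--Markov sources we prove a matching $\Omega(\ln K)$ converse. For jump sources, every growth exponent in $(0,1/2]$ occurs.
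\end{abstract}

\begin{IEEEkeywords}
Age of Information, Remote Estimation, Online Learning, Optimal Stopping
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{V}{ehicles}, robots and industrial plants are controlled from measurements that cross a network before they are used. The tracked state is usually a vector, such as a position and a velocity. The network delay is random, and its law is rarely known at design time. The sensor must therefore learn when to sample while the system is running.

The Age of Information (AoI) \cite{kaul} measures the staleness of the receiver's latest sample. To keep it small, the sensor should sometimes wait although the channel is idle \cite{yates,update}. The optimal waiting rule is a threshold on the age for monotone age penalties \cite{cyr}, and a threshold on a Gittins index for non-monotone ones \cite{shisher}.

A sensor that watches the signal can do better. For the scalar Wiener and Ornstein--Uhlenbeck (OU) processes, the mean square error (MSE) is minimized by an explicit threshold on the estimation error \cite{wiener,ornee}. For a vector source the sampling region solves a free boundary problem, even without delay. A closed form is available for integrator systems \cite{andren}, but not in general.

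For unknown delay statistics, Tang, Sun and Tassiulas \cite{tst} learn the Wiener threshold with $\mathcal{O}(\ln K)$ regret after $K$ samples. They also give an $\Omega(\ln K)$ worst-case bound, built around the uniform delay law. Logarithmic regret also holds for the AoI \cite{tangaoi} and the scalar OU process \cite{chen}. These proofs use the explicit optimal rule to reduce learning to scalar stochastic approximation. Online rules for nonlinear age penalties appear in \cite{tsai,peng}. For renewal systems in which the effect of each action is known, Neely \cite{neely} obtains $\sqrt K$ regret in general and $\ln K$ under strong concavity. In our problem the unknown law changes the cost of waiting in every state of the source. Fast rates for learned stopping rules are usually derived from an assumed margin condition \cite{belomestny,cds}. To our knowledge, there has been no regret guarantee for general vector Gauss--Markov sources, and no account of which property of a source produces the logarithm.

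This paper answers both questions. The contributions are the following.
\begin{itemize}
\item We bound the regret of one plug-in sampler for all sources whose error is a causal functional of a L\'evy noise, under growth and stability conditions (Theorem~\ref{thm:upper}). The bound is governed by a single monotone function of one variable. It requires no knowledge of the shape of the optimal sampling region and no margin condition.
\item We prove a converse of the same order around every delay law that satisfies a nondegeneracy condition (Theorem~\ref{thm:lower}).
\item We show that logarithmic regret is generic in this class. It holds for almost every sampling price. At a fixed price, including zero, it holds for almost every law in the family used for the converse (Theorem~\ref{thm:log}).
\item We verify the conditions for controllable Gauss--Markov sources of any dimension, stable or not (Theorem~\ref{thm:gm}). We also show that the exceptional prices cannot be removed: for jump sources the optimal regret can be $\Theta(K^a)$ for any $a\in(0,1/2]$.
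\end{itemize}

The proof combines two classical ideas. Optimal stopping times are nested as the value of time varies \cite{topkis,bank}, a fact that underlies the Gittins index. A plug-in classifier errs only where its estimation error exceeds the margin \cite{audibert}. We show that the nested stopping times supply a margin for the sampling problem, and that the distribution of this margin is the measure $\mathrm{d}l$. The same measure drives the converse.

\section{System Model and Problem Formulation}

\subsection{System Model}
Sample $k$ is taken at time $S_k$, with $S_1=0$. It reaches the receiver at $R_k=S_k+D_k$, and its acknowledgment (ACK) reaches the sensor at $S_k+Y_k$, where $0\le D_k\le Y_k$. The pairs $(D_k,Y_k)$ are i.i.d.\ with an unknown law $\PP$ and are independent of the source. The ACK reports $R_k$, so the sensor learns both delays.

The next sample is taken at $S_{k+1}=S_k+L_k$, where $L_k\ge Y_k$. We call $[S_k,S_{k+1})$ frame $k$. Each sample has a known price $c\ge0$. The setting analyzed in \cite{tst} has $Y_k=D_k$ and $c=0$.

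\subsection{Estimation Error}
The source is driven by a L\'evy process $\xi$ of known law and any finite dimension. Let $(\mathcal F_t)$ be its augmented filtration, and let $\xi^k=(\xi_{S_k+t}-\xi_{S_k})_{t\ge0}$ be the noise that follows sample $k$. At a time $S_k+t\in[R_k,R_{k+1})$, the receiver pays at rate $p_t(\xi^k)$. Here $p\ge0$ is a known Borel functional that depends on the path only up to time $t$. It encodes the source, the estimator and the error measure. Three examples follow.
\begin{itemize}
\item \emph{Gauss--Markov sources.} Let $\mathrm{d}X_t=AX_t\dd t+G\dd\xi_t$, where $\xi$ is a standard Wiener process. As in \cite{tst,chen}, the receiver propagates its latest sample, so $\hat X_{S_k+t}=e^{At}X_{S_k}$. With a weight matrix $Q$,
\begin{equation}\label{eq:gm}
p_t=Z_t^\top QZ_t,\qquad Z_t=\int_0^te^{A(t-s)}G\dd\xi_s .
\end{equation}
\item \emph{Jump sources.} If $\xi$ counts changes of the source, then $p_t=\xi_t$ is the number of changes unknown to the receiver.
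\item \emph{Age penalties.} A deterministic $p_t$, monotone or not, is a function of the AoI.
\end{itemize}

\subsection{Problem Formulation}
Let $\mathcal H_k$ consist of the noise up to $S_k$, the first $k-1$ delay pairs and a private random seed. Put $w_t=1+p_t$. Let $\mathcal T_y$ be the set of stopping times $L\ge y$ of $\xi$ with $\E\int_0^Lw_t\dd t<\infty$.

A policy $\pi\in\Pi$ chooses $L_k$ as a Borel function of $(\mathcal H_k,D_k,Y_k,\xi^k)$, with $\E[L_k]<\infty$. For fixed $(\mathcal H_k,D_k,Y_k)$, it must be an element of $\mathcal T_{Y_k}$ applied to $\xi^k$. The cost paid between two receptions is $E_k=c+\int_{D_k}^{L_k+D_{k+1}}p_t(\xi^k)\dd t$.

\begin{pb}[Average cost minimization]\label{pb:main}
Minimize $\limsup_{K\to\infty}\E[\sum_{k=1}^KE_k]\big/\E[R_{K+1}-R_1]$ over $\pi\in\Pi$, without knowing $\PP$.
\end{pb}

Let $\gs$ be the optimal value when $\PP$ is known. The regret of $\pi$ is
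\begin{equation}
\Reg_K(\pi,\PP)=\E\Big[\sum_{k=1}^KE_k-\gs(R_{K+1}-R_1)\Big].
\end{equation}

\section{Problem Solution}
We reduce the regret to a stopping problem in Subsection~\ref{sec:ref} and describe the solutions of that problem in Subsection~\ref{sec:known}. The algorithm and its guarantees follow in Subsections~\ref{sec:alg} and~\ref{sec:thm}.

\subsection{Optimal Stopping Reformulation}\label{sec:ref}
Waiting at time $t$ prolongs the error that will be present one delay later. Accordingly, define
\begin{equation}
\varphi_t(d)=\E[p_{t+d}\mid\mathcal F_t],\qquad f_t=\int\varphi_t(d)\dd\PP(d,y).
\end{equation}
We use the jointly measurable version of $\varphi$ obtained by continuing the path after $t$ with an independent copy of $\xi$.

\begin{assu}[Growth]\label{as:1}
There are a nondecreasing function $m$ and constants $\kappa>0$ and $q>2$ such that, for all paths and all $t,d\ge0$,
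\[
1+\varphi_t(d)\le m(d)\,w_t,\qquad 1+f_t\ge\kappa w_t .
\]
Moreover, $\E[Y]>0$ and $\E[M(Y)^q]<\infty$, where $M(y)=(1+y)m(y)$.
\end{assu}

For bounded $p$, the two inequalities are automatic and $m$ is constant. For $L\in\mathcal T_y$ and a \emph{level} $\gamma$, let
\begin{equation}
J_\gamma(L)=\Ex\int_0^L(f_t-\gamma)\dd t,\qquad u(y,\gamma)=\inf_{L\in\mathcal T_y}J_\gamma(L),\qquad V(\gamma)=\E[u(Y,\gamma)],
\end{equation}
where $\Ex$ averages over the noise only. The function $u$ is nondecreasing in $y$ and concave in $\gamma$. We take
\begin{equation}
\gs=\sup\{\gamma:\ c+V(\gamma)\ge0\}
\end{equation}
as the definition of $\gs$. Lemma~\ref{lem:dec} and Theorem~\ref{thm:log}(i) below confirm that it is the value of Problem~\ref{pb:main}.

\begin{assu}[Stability]\label{as:2}
There are $\gb>\gs$ and $\Lambda<\infty$ such that, for all bounded stopping times $\sigma\le\tau$,
\begin{equation}\label{eq:stab}
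\Ex\int_\sigma^\tau(\gb-f_t)\dd t\le\Lambda\Pr(\tau>\sigma).
\end{equation}
\end{assu}

This says that waiting for a long time is worse than sampling optimally, from any state. For an age penalty it holds whenever $\liminf_{t\to\infty}p_t>\gs$. Assumptions~\ref{as:1} and~\ref{as:2} are in force from now on, except in Section~\ref{sec:ex}, where we verify them.

\begin{lemma}\label{lem:dec}
We have $c+V(\gs)=0$. For every $\pi\in\Pi$,
\begin{equation}\label{eq:dec}
\Reg_K(\pi,\PP)=\sum_{k=1}^Kr_k(\pi,\PP),\qquad r_k(\pi,\PP)=\E\big[J_{\gs}(L_k)-u(Y_k,\gs)\big]\ge0 ,
\end{equation}
where $J_{\gs}$ acts on $L_k$ with $(\mathcal H_k,D_k,Y_k)$ held fixed.
\end{lemma}

The proofs of Lemmas~\ref{lem:dec} and~\ref{lem:nest} are in Appendix~\ref{ap:pre}.

\subsection{Optimal Sampling with Known $\PP$}\label{sec:known}
The optimal rule has no closed form in general. We need only the following order structure.

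\begin{lemma}\label{lem:nest}
Fix $y\ge0$. For each $\gamma<\gb$, the function $J_\gamma$ has a minimizer $L_\gamma\in\mathcal T_y$. If $\gamma<\gamma'<\gb$, then $L_\gamma\le L_{\gamma'}$ almost surely. The mean $\Ex[L_\gamma]$ lies between the one-sided derivatives of $-u(y,\cdot)$ at $\gamma$.
\end{lemma}

Thus $l(\gamma)=-V'(\gamma+)$ is the mean sampling interval at level $\gamma$, with ties broken toward waiting. It is nondecreasing and does not depend on $c$. On $(-\infty,\gb)$, let $\mu_y$ be the measure $-\partial_\gamma^2u(y,\cdot)$, and let $\mu=\E[\mu_Y]=\mathrm{d}l$. Put $\rho=(\gb-\gs)/2$ and define
\begin{equation}\label{eq:phi}
\omega(x)=\mu\big(\{\gamma:|\gamma-\gs|\le\min\{x,\rho\}\}\big),\qquad
\Phi(K)=\sum_{k=1}^K\frac{1}{\sqrt k}\,\omega\Big(\frac1{\sqrt k}\Big).
\end{equation}
The modulus $\omega(x)$ is the amount of waiting per frame that is in doubt when $\gs$ is known only to within $x$. Exchanging the sum and the integral gives
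\[
1+\Phi(K)\asymp1+\int_{|\gamma-\gs|\le\rho}\min\Big\{\sqrt K,\frac1{|\gamma-\gs|}\Big\}\dd l(\gamma).
\]

\subsection{An Online Algorithm $\pon$}\label{sec:alg}
The algorithm uses $c$, $p$ and the law of $\xi$. It uses none of the constants in the assumptions. In the first two frames it takes $L_k=Y_k$. In frame $k\ge3$, let $n=\lfloor(k-1)/2\rfloor$ and $b_k=1+\ln^2k$. The sensor will sample no later than
\begin{equation}
\zeta_y=\inf\Big\{t\ge y:\int_y^tw_s\dd s\ge b_k\Big\},\qquad y=Y_k .
\end{equation}

\noindent\underline{1. Estimate the cost of waiting:} From the odd-numbered packets, form $\hat f_t=\frac1n\sum_{j=1}^n\varphi_t(D_{2j-1})$ and
\begin{equation}\label{eq:uhat}
\hat u(y,\gamma)=\inf_{y\le L\le\zeta_y}\Ex\int_0^L(\hat f_t-\gamma)\dd t .
\end{equation}

\noindent\underline{2. Estimate the level:} From the even-numbered packets, form $\hat V(\gamma)=c+\frac1n\sum_{j=1}^n\hat u(Y_{2j},\gamma)$. This function is finite and concave, satisfies $\hat V(0)\ge0$, and tends to $-\infty$ as $\gamma\to\infty$. Let $\hat\gamma$ be its largest root.

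\noindent\underline{3. Sampling:} Choose a stopping time $L_k$ that comes within $k^{-2}$ of the infimum $\hat u(Y_k,\hat\gamma)$.

To make the choice measurable, fix a sequence $(\sigma_i)$ of Borel stopping times that is dense for convergence in probability. By dominated convergence, the infimum in \eqref{eq:uhat} is unchanged if $L$ is restricted to the times $(\sigma_i\vee y)\wedge\zeta_y$. Step~3 takes the first index that is accurate enough.

\subsection{Theoretical Analysis}\label{sec:thm}
A policy designed for $\PP$ has no regret at $\PP$, so a converse must involve nearby laws. We use laws that cannot be reliably told apart from $\PP$ after $k$ packets:
\begin{equation}
\mathcal N_k=\Big\{\PP':\Big|\frac{\mathrm{d}\PP'}{\mathrm{d}\PP}-1\Big|\le\frac1{\sqrt k}\Big\},\qquad
\Reg_K^{\rm loc}(\pi)=\sum_{k=k_0}^K\ \sup_{\PP'\in\mathcal N_k}r_k(\pi,\PP').
\end{equation}
Here $k_0$ is a sufficiently large constant. The proof of Theorem~\ref{thm:upper} shows that all laws in $\mathcal N_{k_0}$ then satisfy both assumptions.

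\begin{theorem}\label{thm:upper}
For all $K$,
\[
\Reg_K(\pon,\PP)\le C(1+\Phi(K)),\qquad \Reg^{\rm loc}_K(\pon)\le C(1+\Phi(K)).
\]
The constant $C$ depends only on $q$ and on upper bounds for $1/\kappa$, $w_0$, $\E[M(Y)^q]$, $1/\E[Y]$, $\gb$, $1/\rho$ and $\Lambda$.
\end{theorem}

The proof is in Appendix~\ref{ap:upper}. It never requires $\hat f$ to be uniformly close to $f$. This is why the dimension of the source enters only through the listed constants.

For the converse, the channel must contain some uncertainty that matters.

\begin{assu}[Nondegeneracy]\label{as:3}
There is a Borel function $s=s(D,Y)$ with $|s|\le1$ such that $\E[s]=0$, $\int s\,\varphi_t(d)\dd\PP=0$ for all paths and all $t$, and $\E[s\,u(Y,\gs)]\ne0$.
\end{assu}

Each of the following conditions is sufficient.
\begin{itemize}
\item[(N1)] The variable $u=u(Y,\gs)$ is not almost surely a function of $D$. Take $s=(\chi-\E[\chi|D])/2$, where $\chi$ is the sign of $u-\E[u|D]$.
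\item[(N2)] The constant $1$ and the functions $\varphi_t(\cdot)$, over all paths and times, span a finite-dimensional subspace of $L^1(\PP)$ that does not contain $u(Y,\gs)$. The Hahn--Banach theorem gives $s$.
\end{itemize}
Under Assumption~\ref{as:3}, write $\mathrm{d}\PP_\theta=(1+\theta s)\dd\PP$.

\begin{theorem}\label{thm:lower}
Under Assumption~\ref{as:3}, there is a constant $C$ such that every $\pi\in\Pi$ satisfies, for all large $K$,
\begin{align}
\Reg_K^{\rm loc}(\pi)&\ge\Phi(K)/C-C,\label{eq:low1}\\
\max_{\theta=\pm1/\sqrt K}\Reg_K(\pi,\PP_\theta)&\ge\frac{\sqrt K}{C}\,\omega\Big(\frac1{C\sqrt K}\Big).\label{eq:low2}
\end{align}
Hence $1+\inf_\pi\Reg_K^{\rm loc}(\pi)\asymp1+\Phi(K)$, and $\pon$ attains this order.
\end{theorem}

The proof is in Appendix~\ref{ap:lower}. No regularity of $l$ is assumed. The optimal regret is bounded if $l$ is constant near $\gs$. It is $\Theta(\ln K)$ if $0<l'(\gs)<\infty$, and $\Theta(\sqrt K)$ if $l$ jumps at $\gs$. Since monotone functions are differentiable almost everywhere, super-logarithmic regret is exceptional.

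\begin{theorem}\label{thm:log}
The following statements hold.
\begin{itemize}
\item[(i)] $\Reg_K(\pon,\PP)=\mathcal O(\sqrt K)$.
\item[(ii)] $\Reg_K(\pon,\PP)=\mathcal O(\ln K)$ for Lebesgue-almost every price $c$ with $\gs(c)<\gb$.
\item[(iii)] Fix the price and let Assumption~\ref{as:3} hold. For all small $\theta_1>0$, we have $\Reg_K(\pon,\PP_\theta)=\mathcal O(\ln K)$ for almost every $\theta\in[-\theta_1,\theta_1]$. If $l$ is not constant on any neighborhood of $\gs$, then
\[
\inf_{\pi\in\Pi}\int_{-\theta_1}^{\theta_1}\Reg_K(\pi,\PP_\theta)\dd\theta\ \asymp\ \int_{-\theta_1}^{\theta_1}\Reg_K(\pon,\PP_\theta)\dd\theta\ \asymp\ \ln K .
\]
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{ap:log}.

\section{Examples}\label{sec:ex}

\subsection{Gauss--Markov Sources}
Consider \eqref{eq:gm}, and let $\Sigma_t$ be the covariance of $Z_t$. The MSE without any samples is $\mathsf{mse}_\infty=\lim_{t\to\infty}\tr(Q\Sigma_t)\in(0,\infty]$.

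\begin{theorem}\label{thm:gm}
Let $(A,G)$ be controllable and $Q\succ0$. Suppose that $\E[Y]>0$, that $(1+Y)^2\max_{t\le Y}\|e^{At}\|^2$ has a finite moment of some order $q>2$, and that $\gs<\mathsf{mse}_\infty$.
\begin{itemize}
\item[(i)] Assumptions~\ref{as:1} and~\ref{as:2} hold, with any $\gb\in(\gs,\mathsf{mse}_\infty)$.
\item[(ii)] $l$ is not constant on any neighborhood of $\gs$.
\item[(iii)] Assumption~\ref{as:3} holds if $Y$ is not almost surely a function of $D$. It also holds if $Y=D$ and the support of $D$ has an accumulation point in $(0,\infty)$.
\item[(iv)] If $A=0$, then $\omega(x)\asymp x$ as $x\to0$.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{ap:gm}. The condition $\gs<\mathsf{mse}_\infty$ says that sampling is worth its price. It holds when $c=0$, because sampling without waiting already beats $\mathsf{mse}_\infty$. It also holds when $A$ is not Hurwitz, because then $\mathsf{mse}_\infty=\infty$.

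For instance, take a position--velocity model, a stable plant or an unstable plant, with $Y=D$ having a density and the required moment. The regret of $\pon$ is $\mathcal O(\ln K)$ at almost every price with $\gs<\mathsf{mse}_\infty$. At every such price, each policy suffers $\Omega(\ln K)$ regret at some law arbitrarily close to $\PP$. For the vector Wiener process, part (iv) gives the upper bound at every price. In dimension one this recovers the rate of \cite{tst}, under a delay moment of any order above four.

\subsection{Jump Sources}
Let $\xi$ be a compound Poisson process of unit rate, and let $p_t=\xi_t$. Fix $\alpha\in[0,1)$. For $\alpha>0$, a jump lies in $[1,1+x]$ with probability $x^\alpha$, $0\le x\le1$. For $\alpha=0$, all jumps equal one. Let $\lambda\le3/2$ be the mean jump, and let $Y=D$ be uniform on $[0,1]$.

Here $\varphi_t(d)=\xi_t+\lambda d$ and $f_t=\xi_t+\lambda/2$, so Assumption~\ref{as:1} holds. Inequality \eqref{eq:stab} holds for every $\gb>0$, with $\Lambda$ equal to $\gb$ times the mean time for $\xi$ to exceed $\gb$. Since $f$ is nondecreasing,
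\[
u(y,\gamma)=J_\gamma(y)-\int_y^\infty\Ex(\gamma-f_t)^+\dd t,\qquad
\mu(\mathrm{d}\gamma)=\int_0^\infty\Pr(Y\le t)\Pr(f_t\in\mathrm{d}\gamma)\dd t .
\]

At $\gamma_0=1+\lambda/2$ we get $u(y,\gamma_0)=-1+\int_0^y\Ex(\xi_t-1)^+\dd t$. This is negative on $[0,1]$, so the price $c=-V(\gamma_0)$ is positive, and it gives $\gs=\gamma_0$. It is also strictly convex in $y$, so (N2) holds. For $x<1$ we have $\Pr(|\xi_t-1|\le x)=te^{-t}x^\alpha$, and hence $\omega(x)\asymp x^\alpha$.

Theorems~\ref{thm:upper} and~\ref{thm:lower} now give the optimal order $K^{(1-\alpha)/2}$ at this price. For unit jumps, $\mu$ is supported on $\lambda/2+\{0,1,2,\dots\}$. The regret is therefore bounded outside a discrete set of prices, although it is of order $\sqrt K$ at the price above.

\section{Conclusions}
For a L\'evy-driven source, the cost of learning the delay law is determined by how the optimal sampling interval responds to the value of time. One plug-in sampler attains the resulting local minimax order at every nondegenerate instance. The logarithmic regret found in \cite{tst} is generic in this class, but it is not universal.

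Several questions remain. We do not know whether a Gauss--Markov source with $A\ne0$ can have an exceptional price. We have treated a sampling price and not a hard frequency constraint, and we have assumed a known source model and a fixed estimator. The algorithm also solves stopping problems whose computational cost we have not studied.

\appendices
\section{Notations and Preliminary Lemmas}\label{ap:pre}
The symbol $C$ denotes a finite constant of the kind described in Theorem~\ref{thm:upper}, which may change from line to line. We may assume $q\le4$. For fixed $y$, write $J=J_{\gs}$, $L^\star=L_{\gs}$ and $L^+=L_{\gs+\rho}$. Let $\omega_y$ be defined by \eqref{eq:phi} with $\mu_y$ in place of $\mu$. Put $\overline m=\E[m(D)]$ and $\kappa_1=\kappa/(1+\gb)$. The length of a random time interval $I$ is $|I|$.

Assumption~\ref{as:1} gives
\begin{equation}\label{eq:w}
\kappa w\le1+f\le\overline m\,w,\qquad \Ex\int_0^yw\dd t\le w_0M(y).
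\end{equation}
By truncation and monotone convergence, \eqref{eq:stab} extends to stopping times of finite mean. For $L\in\mathcal T_y$ and $\gamma\le\gb$ it gives
\begin{equation}\label{eq:coer}
J_\gamma(L)\ge J_\gamma(y)+(\gb-\gamma)\Ex[L-y]-\Lambda .
\end{equation}
In particular, $J_\gamma(y)-\Lambda\le u(y,\gamma)\le J_\gamma(y)$, and $|u(y,\gamma)|\le CM(y)$ for $|\gamma|\le\gb$.

\begin{proof}[Proof of Lemma~\ref{lem:dec}]
The function $V$ is finite and concave on $(-\infty,\gb]$. Its slope is at most $-\E[Y]$, and $V(0)\ge0$. So $\gs\ge0$ is the unique root of $c+V$.

By the strong Markov property, $\xi^k$ is a copy of $\xi$ that is independent of $\mathcal H_k$ and of the $k$-th and $(k+1)$-th delay pairs. Write
\[
E_k-c=\int_0^{L_k}p_{t+D_{k+1}}(\xi^k)\dd t+\int_0^{D_{k+1}}p_t(\xi^k)\dd t-\int_0^{D_k}p_t(\xi^k)\dd t .
\]
The last two integrals have the same finite mean. The first has mean $\E\int_0^{L_k}f_t(\xi^k)\dd t$, because $D_{k+1}$ is independent of the other variables and $\{L_k>t\}$ is known at time $t$ of the frame. Also $\E[R_{k+1}-R_k]=\E[L_k]$. Substituting $c=-\E[u(Y_k,\gs)]$ gives \eqref{eq:dec}.
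\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nest}]
We have $J_\gamma(L\vee L')+J_\gamma(L\wedge L')=J_\gamma(L)+J_\gamma(L')$. Hence the excess $J_\gamma-u(y,\gamma)$ is subadditive under maxima. By \eqref{eq:w} and \eqref{eq:coer}, $\Ex\int_0^Lw\dd t$ is uniformly bounded over the times of excess at most one.

Choose $\tau_i$ of excess at most $2^{-i}$. By monotone convergence, $\sup_{i\ge j}\tau_i$ belongs to $\mathcal T_y$ and has excess at most $2^{1-j}$. By dominated convergence, the stopping time $\limsup_i\tau_i$ is a minimizer.

For the ordering we prove a comparison principle. Let $g>g'$ pointwise, and let $L$ and $L'$ minimize $\Ex\int_0^\cdot g\dd t$ and $\Ex\int_0^\cdot g'\dd t$ over $\mathcal T_y$. Put $I=\{t:L'\le t<L\}$. Comparing $L$ with $L\wedge L'$, and $L'$ with $L\vee L'$, gives $\Ex\int_Ig\dd t\le0\le\Ex\int_Ig'\dd t$. Thus $\Ex|I|=0$, that is, $L\le L'$. Apply this with $g=f-\gamma$ and $g'=f-\gamma'$.

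The last claim follows from $u(y,\gamma')\le J_{\gamma'}(L_\gamma)=u(y,\gamma)-(\gamma'-\gamma)\Ex[L_\gamma]$, which holds for all $\gamma'$.
\end{proof}

\begin{lemma}\label{lem:mass}
For $0<x\le\rho$,
\begin{equation}\label{eq:mass}
\Ex\int_{L_{\gs-x}}^{L_{\gs+x}}w\dd t\le C\omega_y(x)\le C,\qquad \Ex\int_0^{L^+}w\dd t\le CM(y).
\end{equation}
Moreover, $e_k:=J(L^\star\wedge\zeta_y)-J(L^\star)\le Ce^{-b_k/C}$, uniformly in $y$.
\end{lemma}
\begin{proof}
If $I=[\sigma,L_\gamma)$ for a stopping time $\sigma$ with $y\le\sigma\le L_\gamma$, then optimality gives $\Ex\int_If\dd t\le\gamma\Ex|I|$. By \eqref{eq:w}, $\Ex\int_Iw\dd t\le\Ex|I|/\kappa_1$. Now \eqref{eq:mass} follows from Lemma~\ref{lem:nest} and from the bound $\Ex[L_\gamma-y]\le\Lambda/(\gb-\gamma)$, which is a consequence of \eqref{eq:coer}.

For a stopping time $\sigma\ge y$, take $I=[\sigma\wedge L^\star,L^\star)$. Adding $\Ex\int_I(f-\gs)\dd t\le0$ to \eqref{eq:stab} gives $2\rho\,\Ex|I|\le\Lambda\Pr(L^\star>\sigma)$. Therefore $\Ex\int_Iw\dd t\le C\Pr(L^\star>\sigma)$.

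Let $W=\int_y^{L^\star}w\dd t$ and $\psi(b)=\Ex(W-b)^+$. Choosing $\sigma$ to be the time at which $\int_y^tw\dd s$ reaches $b$, we get $\psi(b)\le C\Pr(W>b)=-C\psi'(b)$ for almost every $b$. Since $\psi(0)\le C$, it follows that $\psi(b)\le Ce^{-b/C}$. Finally, $e_k\le\gs\Ex(L^\star-\zeta_y)^+\le\gs\psi(b_k)$.
\end{proof}

Next we define the margin. Fix $0<\eps\le\rho$ and consider the scales $x_j=2^j\eps\le\rho$, $j\ge0$. For $t\ge y$, let $a_t$ be the largest $x_j$ such that $t\notin[L_{\gs-x_j},L_{\gs+x_j})$. Set $a_t=0$ if there is no such scale.

\begin{lemma}[Margin inequality]\label{lem:margin}
For $L\in\mathcal T_y$ and $\Delta=[L\wedge L^\star,L\vee L^\star)$,
\[
J(L)-J(L^\star)\ge\kappa_1\Ex\int_\Delta a_tw_t\dd t .
\]
\end{lemma}
\begin{proof}
The left side equals $\Ex\int_{L^\star}^{L\vee L^\star}(f-\gs)\dd t+\Ex\int_{L\wedge L^\star}^{L^\star}(\gs-f)\dd t$. Cut both intervals at the times $L_{\gs\pm x_j}$. On each piece $I$, the process $a$ equals a constant $x$. Put $v=\Ex|I|$ and $F=\Ex\int_If\dd t$. We use the identity
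\begin{equation}\label{eq:id}
(1+\gamma)(F-\gs v)=(\gamma-\gs)(v+F)+(1+\gs)(F-\gamma v).
\end{equation}

A piece of the first interval has the form $[L_\gamma,\tau)$, where $\gamma=\gs+x$ and $\tau\in\mathcal T_y$. Optimality of $L_\gamma$ gives $F\ge\gamma v$. By \eqref{eq:id}, $F-\gs v\ge x(v+F)/(1+\gb)$.

A piece of the second interval has the form $[\tau,L_\gamma)$ with $\gamma=\gs-x$, so $F\le\gamma v$. If $\gamma<0$, then $v=F=0$. Otherwise \eqref{eq:id} gives $\gs v-F\ge x(v+F)/(1+\gb)$.

In both cases $v+F\ge\kappa\,\Ex\int_Iw\dd t$. Summing over the pieces completes the proof.
\end{proof}

\begin{lemma}[Perturbed stopping]\label{lem:pert}
Let $h$ be progressively measurable with $\Ex\int_0^{\zeta_y}|h|\dd t<\infty$. Suppose $\hat L$ minimizes $J(L)+\Ex\int_0^Lh\dd t$ over $y\le L\le\zeta_y$, up to an error $\eta$. Then
\[
J(\hat L)-J(L^\star)\le2\eta+2e_k+\Ex\int_y^{\zeta_y}\big(2|h_t|-\kappa_1a_tw_t\big)^+\dd t .
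\]
\end{lemma}
\begin{proof}
Let $r$ be the left side. Let $I$ be the interval between $\hat L$ and $L^\star\wedge\zeta_y$, which is contained in $\Delta\cap[y,\zeta_y)$ for $L=\hat L$. Comparing $\hat L$ with $L^\star\wedge\zeta_y$ gives $r\le\eta+e_k+\Ex\int_I|h|\dd t$. Lemma~\ref{lem:margin} gives $r\ge\kappa_1\Ex\int_Iaw\dd t$. Write $r=2r-r$, and apply the first bound to $2r$ and the second to $-r$.
\end{proof}

\begin{lemma}\label{lem:sum}
If $g\ge0$ is bounded and nondecreasing and $N\ge1$ is an integer, then
\[
\sum_{k\le K}k^{-1/2}g(Nk^{-1/2})\le N\sum_{k\le K}k^{-1/2}g(k^{-1/2})+2N\sup g .
\]
\end{lemma}
\begin{proof}
The terms with $k\le N^2$ contribute at most $2N\sup g$. For $i\ge1$, those with $iN^2<k\le(i+1)N^2$ contribute at most $Ni^{-1/2}g(i^{-1/2})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{ap:upper}
By \eqref{eq:w} and \eqref{eq:coer}, every stopping time with $y\le L\le\zeta_y$ satisfies
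\begin{equation}\label{eq:crude}
J(L)-u(y,\gs)\le\overline m\,b_k+\Lambda .
\end{equation}
The first $C$ frames therefore contribute at most a constant. Fix $k\ge3$ with $\eps:=k^{-1/2}\le\rho$. Then $n\ge k/4$, $k^{-2}\le\eps^q$ and $e_k\le C\eps^q$. Let $\|\cdot\|_q$ denote the $L^q$ norm with respect to the past delays.

\noindent\textbf{Step 1: Pointwise error of $\hat f$.} Fix a path and a time $t$. Then $\hat f_t/w_t$ is an average of $n$ i.i.d.\ nonnegative variables, dominated by copies of $m(D)$. The Marcinkiewicz--Zygmund inequality gives
\begin{equation}\label{eq:mz}
\|\hat f_t-f_t\|_q\le C\eps w_t .
\end{equation}
An average of $n$ i.i.d.\ copies of a variable $X\ge0$ falls below $\E X-x$ with probability at most $\exp(-nx^2/(2\E X^2))$ \cite{maurer}. Hence
\begin{equation}\label{eq:tail}
\Pr\big(f_t-\hat f_t>\kappa_1\rho\,w_t\big)\le e^{-k/C}.
\end{equation}

\noindent\textbf{Step 2: Error of $\hat\gamma$.} Fix $y$. Using $L^\star\wedge\zeta_y$ in \eqref{eq:uhat} gives
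\[
\hat u(y,\gs)\le u(y,\gs)+e_k+\Ex\int_0^{L^+}|\hat f-f|\dd t .
\]
Lemma~\ref{lem:margin}, applied with the single scale $\rho$, gives $J(L)\ge u(y,\gs)+\kappa_1\rho\,\Ex\int_{L\wedge L^+}^Lw\dd t$ for every $L\in\mathcal T_y$. Therefore
\[
\hat u(y,\gs)\ge u(y,\gs)-\Ex\int_0^{L^+}|\hat f-f|\dd t-\Ex\int_y^{\zeta_y}(f-\hat f-\kappa_1\rho w)^+\dd t .
\]
Apply Minkowski's inequality to the two integrals. By \eqref{eq:mz} and \eqref{eq:mass}, the first has norm at most $C\eps M(y)$. The second integrand is at most $\overline m\,w$ times the indicator of the event in \eqref{eq:tail}. Its integral thus has norm at most $\overline m\,b_ke^{-k/C}\le C\eps$. So
\[
\|\hat u(y,\gs)-u(y,\gs)\|_q\le C\eps M(y).
\]

The $Y_{2j}$ are independent of $\hat f$, and the i.i.d.\ variables $c+u(Y_{2j},\gs)$ are centered and bounded in $L^q$. It follows that $\|\hat V(\gs)\|_q\le C\eps$. The slope of $\hat V$ is at most $-\overline Y$, where $\overline Y=\frac1n\sum_jY_{2j}$. Also $\Pr(\overline Y<\E[Y]/2)\le C\eps^q$. Hence $\delta:=\min\{|\hat\gamma-\gs|,1\}$ satisfies
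\begin{equation}\label{eq:delta}
\|\delta\|_q\le C\eps .
\end{equation}

\noindent\textbf{Step 3: Regret in one frame.} Condition on $Y_k=y$, which is independent of the past delays. The event $\{\delta=1\}$ has probability at most $C\eps^q$. By \eqref{eq:crude}, it contributes at most $Cb_k\eps^q$.

Off this event, apply Lemma~\ref{lem:pert} with $\eta=k^{-2}$ and $h=\hat f-f-(\hat\gamma-\gs)$. We have $|h_t|\le\Xi_tw_t$, where $\Xi_t=|\hat f_t-f_t|/w_t+\delta$. By \eqref{eq:mz} and \eqref{eq:delta}, $\|\Xi_t\|_q\le C\eps$ for each path and time.

The margin $a_t$ does not depend on the past delays, so we may average over them inside the integral. Where $a_t=0$, the mean of $2\Xi_t$ is at most $C\eps$. Where $a_t=x_j$, the inequality $(z-x)^+\le z^q/x^{q-1}$, for $z\ge0$ and $x>0$, bounds the mean of $(2\Xi_t-\kappa_1x_j)^+$ by $C\eps2^{-j(q-1)}$.

It remains to bound $\Ex\int w\dd t$ over each layer. By \eqref{eq:mass}, this is at most $C\omega_y(\eps)$ on $\{a=0\}$. It is at most $C\omega_y(x_{j+1})$ on $\{a=x_j\}$ if $x_{j+1}\le\rho$. The outermost layer has $x_j>\rho/2$, and its part before $\zeta_y$ has mass at most $b_k$. It therefore contributes at most $Cb_k\eps^q$. Averaging over $y$ gives
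\begin{equation}\label{eq:frame}
r_k(\pon,\PP)\le C\eps\sum_{j\ge0}2^{-j(q-1)}\omega(2^j\eps)+Cb_k\eps^q .
\end{equation}

\noindent\textbf{Step 4: Summation.} Since $q>2$, the series $\sum_kb_kk^{-q/2}$ converges. By Lemma~\ref{lem:sum} with $N=2^j$, the other terms of \eqref{eq:frame} sum to at most
\[
C\sum_{j\ge0}2^{-j(q-2)}\big(\Phi(K)+2\omega(\rho)\big)\le C(1+\Phi(K)).
\]
This proves the first bound.

\noindent\textbf{Step 5: Nearby laws.} Let $\PP'\in\mathcal N_k$ with $k$ large, and mark its quantities by a prime in this step. Then $(1-\eps)f\le f'\le(1+\eps)f$, so
\begin{equation}\label{eq:sand}
(1-\eps)\Big(f-\frac{\gamma}{1-\eps}\Big)\le f'-\gamma\le(1+\eps)\Big(f-\frac\gamma{1+\eps}\Big).
\end{equation}
Thus Assumption~\ref{as:1} holds for $\PP'$ with constants changed by at most a factor of two. Inequality \eqref{eq:stab} holds with $(1-\eps)\gb$ in place of $\gb$.

Near $\gs$, the function $u(y,\cdot)$ is Lipschitz with constant $y+C$. So \eqref{eq:sand} gives $|u'(y,\gs)-u(y,\gs)|\le C\eps M(y)$, and hence $|c+V'(\gs)|\le C\eps$. The slope of $V'$ is at most $-\E[Y]/2$, so the optimal cost under $\PP'$ is within $C\eps$ of $\gs$. Therefore $\PP'$ satisfies Assumption~\ref{as:2}, and \eqref{eq:frame} holds for it with a uniform constant and with its own modulus $\omega'$.

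By \eqref{eq:sand} and the comparison principle in the proof of Lemma~\ref{lem:nest}, $L_{\gamma-C\eps}\le L'_\gamma\le L_{\gamma+C\eps}$ for $|\gamma-\gs|\le\rho$. Taking means shows that, for some constant $C_1$ that is a power of two,
\[
\omega'(x)\le2\omega(C_1x)\qquad\text{for }\eps\le x\le\rho/C_1 .
\]
For larger $x$ use $\omega'(x)\le C$; these scales contribute $C\eps^q$ in total. So the right side of \eqref{eq:frame}, with a larger constant, bounds $\sup_{\PP'\in\mathcal N_k}r_k(\pon,\PP')$. Step~4 completes the proof. \hfill$\square$

\section{Proof of Theorem~\ref{thm:lower}}\label{ap:lower}
Constants may now depend on the instance and on $s$. We use Le Cam's two-point method \cite{tsybakov}, as does \cite{tst}.

\noindent\textbf{Step 1: The family $\PP_\theta$.} By Assumption~\ref{as:3}, $f$ and $u$ are the same under all $\PP_\theta$. The optimal cost $\gamma(\theta)$ is the root of
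\[
F(\theta,\gamma)=c+V(\gamma)+\theta B(\gamma),\qquad B(\gamma)=\E[s\,u(Y,\gamma)].
\]
The function $B$ is continuous near $\gs$. Replacing $s$ by $-s$ if necessary, we may assume $B(\gs)>0$. For $|\theta|\le1/2$ and $\gamma\le\gs+\rho$, the slopes of $F(\theta,\cdot)$ lie in $[-C,-\E[Y]/2]$. Since $F(\theta',\gamma(\theta))=(\theta'-\theta)B(\gamma(\theta))$, there is a $\theta_0\in(0,1/2]$ such that $|\gamma(\theta)-\gs|\le\rho$ on $[-\theta_0,\theta_0]$ and
\begin{equation}\label{eq:bilip}
(\theta'-\theta)/C\le\gamma(\theta')-\gamma(\theta)\le C(\theta'-\theta),\qquad-\theta_0\le\theta<\theta'\le\theta_0 .
\end{equation}

\noindent\textbf{Step 2: No stopping time suits two levels.} Let $\gamma_1=\gamma(\theta)<\gamma_2=\gamma(\theta')$, and let $\gamma_m$ be their midpoint. Define the tent function $T(\gamma)=(\min\{\gamma-\gamma_1,\gamma_2-\gamma\})^+$. Because $J_\gamma(L)$ is affine in $\gamma$, every $L\in\mathcal T_y$ satisfies
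\begin{equation}\label{eq:tent}
\sum_{i=1}^2\big(J_{\gamma_i}(L)-u(y,\gamma_i)\big)\ge2u(y,\gamma_m)-u(y,\gamma_1)-u(y,\gamma_2)=\int T\dd\mu_y .
\end{equation}

\noindent\textbf{Step 3: The two laws are hard to distinguish.} Suppose $\theta'-\theta\le2/\sqrt k$. Both densities with respect to $\PP$ are at least $1/2$, so their Hellinger affinity is at least $1-(\theta'-\theta)^2/4\ge1-1/k$. The integral of the minimum of two densities is at least half their squared affinity. For the first $k-1$ delay pairs, this integral is therefore at least $\frac12(1-1/k)^{2(k-1)}\ge e^{-2}/2$.

The noise and the seed have the same law in both models. Write both frame regrets as expectations under $\PP$. The integrands are nonnegative, so we may replace the two likelihood ratios of the first $k-1$ pairs by their minimum, and that of the $k$-th pair by $1/2$. The right side of \eqref{eq:tent} depends only on $y=Y_k$. Hence, for every policy,
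\begin{equation}\label{eq:two}
r_k(\pi,\PP_\theta)+r_k(\pi,\PP_{\theta'})\ge\frac{e^{-2}}4\int T\dd\mu .
\end{equation}

\noindent\textbf{Step 4: Conclusion.} Take $\theta'=-\theta=\eps\le\theta_0$. By \eqref{eq:bilip}, there is an integer $N$ such that $T(\gamma)\ge\eps/N$ whenever $|\gamma-\gs|\le\eps/N$. The right side of \eqref{eq:two} is then at least $\eps\,\omega(\eps/N)/C$.

Choosing $\eps=K^{-1/2}$ and summing over $k\le K$ proves \eqref{eq:low2}. Choosing $\eps=k^{-1/2}$ in frame $k$, and noting that $\PP_{\pm\eps}\in\mathcal N_k$, gives
\[
\Reg^{\rm loc}_K(\pi)\ge\frac1C\sum_{k\le K}k^{-1/2}\omega(k^{-1/2}/N)-C .
\]
Lemma~\ref{lem:sum} with $g(x)=\omega(x/N)$ now gives \eqref{eq:low1}. \hfill$\square$

\section{Proof of Theorem~\ref{thm:log}}\label{ap:log}
Part (i) follows from Theorem~\ref{thm:upper} and $\omega\le C$.

If $l$ has a finite derivative at $\gs$, then $\omega(x)=\mathcal O(x)$ and $\Phi(K)=\mathcal O(\ln K)$. By Lebesgue's theorem, the levels without a finite derivative form a null set. The price is $c=-V(\gs)$, and $V$ is locally Lipschitz on $(-\infty,\gb)$. So the corresponding prices also form a null set. This proves (ii).

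For (iii), let $\theta_1\le\theta_0$. The constant of Theorem~\ref{thm:upper} is uniform over $|\theta|\le\theta_1$, and the measure $\mu$ of $\PP_\theta$ is at most twice that of $\PP$. Let $\overline\mu$ be the restriction of $\mu$ to $(-\infty,\gs+3\rho/2]$, which is finite. Then
\[
\Reg_K(\pon,\PP_\theta)\le C+C\sum_{k\le K}k^{-1/2}\,\overline\mu\big(\{\gamma:|\gamma-\gamma(\theta)|\le k^{-1/2}\}\big).
\]
By \eqref{eq:bilip}, $\gamma(\theta)$ is a point of finite derivative of $l$ for almost every $\theta$. This gives the first claim. By \eqref{eq:bilip} and Fubini's theorem, the $k$-th summand has integral at most $C/k$ in $\theta$. This gives the integrated upper bound.

For the lower bound, let $I=\gamma([-\theta_1/2,\theta_1/2])$. This is a neighborhood of $\gs$, so $\mu(I)>0$. For $\eps=k^{-1/2}\le\theta_1/3$, integrate \eqref{eq:two} with $\theta'=\theta+2\eps$ over $\theta\in[-\theta_1,\theta_1-2\eps]$. Each point $\gamma(\theta_*)\in I$ has tent height at least $\eps/C$ for all $\theta\in[\theta_*-3\eps/2,\theta_*-\eps/2]$. Therefore
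\[
\int_{-\theta_1}^{\theta_1}r_k(\pi,\PP_\theta)\dd\theta\ge\frac{\mu(I)}{Ck}.
\]
Summing over $k$ completes the proof. \hfill$\square$

\section{Proof of Theorem~\ref{thm:gm}}\label{ap:gm}
\noindent\textbf{Part (i).} We have
\begin{equation}\label{eq:phigm}
\varphi_t(d)=Z_t^\top e^{A^\top d}Qe^{Ad}Z_t+\tr(Q\Sigma_d).
\end{equation}
Hence $f_t=f(Z_t)$, where $f(z)=z^\top\overline Qz+f(0)$ and $\overline Q=\E[e^{A^\top D}Qe^{AD}]\succ0$. Assumption~\ref{as:1} holds with $m(d)$ a constant multiple of $(1+d)\max_{t\le d}\|e^{At}\|^2$.

We prove \eqref{eq:stab} for the process $Z_t^z=e^{At}z+Z_t$, with $\Lambda$ independent of the starting point $z$. Since $\Ex f(Z_t)\to\mathsf{mse}_\infty>\gb$, there are finite $H$ and $\overline f$ such that $g=\min\{f,\overline f\}$ satisfies $\Ex\int_0^Hg(Z_t)\dd t\ge\gb H$. The sublevel sets of $g$ are symmetric and convex. By Anderson's inequality \cite{anderson}, shifting a centered Gaussian vector cannot decrease the mean of $g$. So the same bound holds from every starting point.

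Given bounded $\sigma\le\tau$, put $\tau'=\sigma+H\lceil(\tau-\sigma)/H\rceil$. Applying the strong Markov property to each block of length $H$ gives $\Ex\int_\sigma^{\tau'}(\gb-g(Z^z_t))\dd t\le0$. Therefore
\[
\Ex\int_\sigma^\tau(\gb-f(Z_t^z))\dd t\le\Ex\int_\tau^{\tau'}g(Z_t^z)\dd t\le\overline fH\Pr(\tau>\sigma).
\]

For the remaining parts, let $U_\gamma(z)=\sup_\tau\Ex\int_0^\tau(\gamma-f(Z_t^z))\dd t$, where $\tau$ ranges over bounded stopping times and $\gamma<\gb$. Then $0\le U_\gamma\le\Lambda$, and $U_\gamma$ is convex in $\gamma$ and lower semicontinuous in $z$. The set $\mathcal C_\gamma=\{U_\gamma>0\}$ is open. The Markovian theory of optimal stopping \cite{peskir} gives
\begin{equation}\label{eq:markov}
u(y,\gamma)=J_\gamma(y)-\Ex U_\gamma(Z_y),\qquad U_\gamma(Z_{L_\gamma})=0\quad\text{a.s.}
\end{equation}
By controllability, $\Sigma_y\succ0$ for $y>0$. Also $\gs>f(0)$, because $V(f(0))=\E\int_0^YZ_t^\top\overline QZ_t\dd t>0$.

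\noindent\textbf{Part (ii).} Let $f(0)<\gamma_1<\gamma_2<\gb$. We first find an open ball $\mathcal B$ around zero such that $\mathcal C_{\gamma_1}+\mathcal B\subset\mathcal C_{\gamma_2}$.

Take $z\in\mathcal C_{\gamma_1}$ and a bounded $\tau$ with $\Ex\int_0^\tau(\gamma_1-f(Z_t^z))\dd t>0$. For any $H>0$, \eqref{eq:stab} and Markov's inequality give
\[
\Ex\int_0^{\tau\wedge H}f(Z^z_t)\dd t\le\gamma_1\Ex[\tau\wedge H]+\Lambda\Pr(\tau>H)\le\Big(\gamma_1+\frac\Lambda H\Big)\Ex[\tau\wedge H].
\]
For $\eta>0$ we also have
\[
f(Z_t^{z+v})\le(1+\eta)f(Z_t^z)+(1+1/\eta)\|\overline Q\|\,|e^{At}v|^2 .
\]
Choose $H$ large, then $\eta$ small, then $\mathcal B$ small, all independently of $z$. For $v\in\mathcal B$ we obtain $\Ex\int_0^{\tau\wedge H}f(Z_t^{z+v})\dd t<\gamma_2\Ex[\tau\wedge H]$, so $z+v\in\mathcal C_{\gamma_2}$.

Suppose that $\mathcal C_{\gamma_2}\setminus\mathcal C_{\gamma_1}$ is Lebesgue-null. Then the open set $\mathcal C_{\gamma_1}+\mathcal B$ lies in the closure of $\mathcal C_{\gamma_1}$. This closure contains zero and is stable under adding $\mathcal B$, so it is the whole space. Hence $\mathcal C_{\gamma_2}$ is the whole space, which contradicts the second part of \eqref{eq:markov}.

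Thus, on a set of $z$ of positive measure, $U_\gamma(z)$ vanishes for $\gamma\le\gamma_1$ and is positive at $\gamma_2$. For these $z$ it is not affine on $[\gamma_0,\gamma_2]$, for any $\gamma_0<\gamma_1$. Since $Z_y$ has a positive density, \eqref{eq:markov} shows that $\mu_y([\gamma_0,\gamma_2])>0$ for all $y>0$. The three levels can be taken arbitrarily close to $\gs$, and $\Pr(Y>0)>0$. This proves (ii).

\noindent\textbf{Part (iii).} Write $u(y)=u(y,\gs)$. It has three properties.

First, $u$ is real analytic on $(0,\infty)$. This follows from \eqref{eq:markov}, because $U_{\gs}$ is bounded and $Z_y$ is Gaussian with an analytic, nonsingular covariance.

Second, $u(y)\ge J(y)-\Lambda\to\infty$ as $y\to\infty$.

Third, $u(y)-u(0)=\mathcal O(y^j)$ as $y\downarrow0$, for every $j$. To see this, let $\sigma$ be the exit time of $Z$ from a ball around zero on which $f<\gs$. It has finite mean by \eqref{eq:stab}. A minimizer $L$ of $J$ over $\mathcal T_0$ satisfies $L\ge\sigma$, since otherwise $L\vee\sigma$ would be strictly better. Hence
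\[
0\le u(y)-u(0)\le J(L\vee y)-J(L)\le\Ex\Big[\mathbf 1_{\{\sigma<y\}}\int_0^yf(Z_t)\dd t\Big].
\]
The claim follows from the Cauchy--Schwarz inequality and $\Ex\sup_{t\le y}|Z_t|^{2j}=\mathcal O(y^j)$.

The function $u$ is nondecreasing, so the first two properties make it strictly increasing. If $Y$ is not a function of $D$, then neither is $u(Y)$, and (N1) holds.

Now let $Y=D$. By \eqref{eq:phigm}, the span in (N2) is finite-dimensional and consists of entire functions of $d$. Suppose $u$ agrees $\PP$-almost surely with one of them. By continuity they agree on the part of the support in $(0,\infty)$, and by the identity theorem they agree on all of $(0,\infty)$. The third property forces this entire function to be constant, which contradicts the second. So (N2) holds.

\noindent\textbf{Part (iv).} After a change of coordinates, $Z$ is a standard Wiener process. We use the ellipsoidal solution of \cite{andren}. Let $\Gamma\succ0$ commute with $Q$ and solve $\Gamma^2+\frac12(\tr\Gamma)\Gamma=Q$. Such a matrix exists: if $\tr\Gamma$ is replaced by a parameter $t\ge0$, the positive solution decreases in $t$, so its trace equals $t$ for exactly one $t$.

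Put $\beta=2(\gamma-f(0))/\tr\Gamma$ and
\[
U(z)=\tfrac14\big((\beta-z^\top\Gamma z)^+\big)^2 .
\]
This function has a Lipschitz gradient. Inside the ellipsoid $\{z^\top\Gamma z<\beta\}$, half of its Laplacian equals $f-\gamma$. Outside it, $U=0$ and $f-\gamma\ge|\Gamma z|^2\ge0$. It\^o's formula therefore gives $U_\gamma=U$.

By \eqref{eq:markov}, $\mu$ has density $2(\tr\Gamma)^{-2}\Pr(Z_Y^\top\Gamma Z_Y<\beta)$ for $\gamma>f(0)$. This density is bounded, and it is bounded away from zero near $\gs$. Hence $\omega(x)\asymp x$. \hfill$\square$

\end{document}
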